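\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Li}{\mathcal{L}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{question}{\sc Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Cohomology free flows fiber over tori]{An elementary proof that cohomology free flows fiber over diophantine tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of F.~and J.~Rodriguez Hertz on the diophantine toral factor of a cohomology free flow. Apart from the theorems of de~Rham and Ehresmann, it uses only calculus.
\end{abstract}

\maketitle

\section{Introduction}

Consider a vector field $X$, with flow $X^t$, on a compact connected manifold $M$ without boundary, orientable or not. All objects are $C^\infty$ unless we say otherwise. The field $X$ is \emph{cohomology free} if for each function $\phi:M\to\R$ there are a constant $c(\phi)$ and a function $u:M\to\R$, called a transfer function, such that
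\begin{equation}\label{coh}
\Li_Xu=\phi-c(\phi).
\end{equation}

The model is a constant vector field $\alpha\in\R^N$ on $\T^N=\R^N/\Z^N$ which is \emph{diophantine}: for some $C,\gamma>0$,
$$
|n\cdot\alpha|\geq C|n|^{-\gamma}\qquad\text{for all } n\in\Z^N\setminus\{0\}.
$$
Katok conjectured that up to smooth conjugacy there are no other examples \cite{h,kr}. For orientable $3$-manifolds this is proved in \cite{f,k,m}. Our purpose is to simplify the proof of the following result, which holds in every dimension. We write $\beta_1$ for the first Betti number of $M$.

\begin{theorem}[F.~and J.~Rodriguez Hertz \cite{rh}]\label{teo}
If $X$ is cohomology free, there are a fibration $p:M\to\T^{\beta_1}$ and a diophantine vector $\alpha\in\R^{\beta_1}$ with $p_*X=\alpha$.
\end{theorem}

\begin{cor}[\cite{rh}]\label{coro}
If $X$ is cohomology free, then $\beta_1\leq\dim M$. In case of equality, $X$ is smoothly conjugate to a diophantine vector field on a torus.
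\end{cor}

Our tool is the next proposition. It is a form of the known minimality of cohomology free flows. The point is that it can be proved just by looking at the maximum and the minimum of a transfer function.

\begin{prop}\label{zeros}
Suppose that $X$ is cohomology free. If the zero set of a function $\phi:M\to\R$ is nonempty and invariant under the flow, then $\phi\equiv0$.
\end{prop}

The proof of theorem \ref{teo} in \cite{rh}, and its presentation by Forni \cite[\S4]{f}, first construct $p$ and then use five ingredients:
\begin{itemize}
\item[(a)] an invariant volume and unique ergodicity, to get minimality;
\item[(b)] the structure of closed subgroups of a torus, to see that $p$ is onto;
\item[(c)] Sard's theorem, to see that $p$ is a submersion;
\item[(d)] integration along the fibers, to see that $\alpha$ is cohomology free;
\item[(e)] the characterization, by Fourier analysis, of the cohomology free constant fields on tori.
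\end{itemize}
Flaminio and Paternain \cite{fp} recover $p$ from a construction with currents, and also rely on (a) and (b). None of the five is used here. Proposition \ref{zeros} replaces (a)--(c), and the integral of one explicit function along one orbit replaces (d) and (e).

Some of the ideas below are borrowed. The map $p$ is that of \cite{rh}, written with $1$-forms as in \cite{f}; on tori the construction goes back to Luz and dos Santos \cite{ls}. Matsumoto \cite[\S2]{m} deduces from (a) that a closed $1$-form $\theta$ with $\theta(X)$ constant vanishes everywhere or nowhere; we use the same dichotomy. Building a cocycle from a sequence of very small divisors is the classical idea behind (e), see \cite{kr}, and unbounded trigonometric series of the kind we use go back to Poincar\'e. What we have not found in earlier work is the proof of proposition \ref{zeros}, and the remark that the small divisor argument can be run on a single orbit in $M$, with no need to push solutions down to the torus.

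The last section contains some by-products and a question.

\section{Proof of proposition \ref{zeros}}

We start with a standard remark. Integrating \eqref{coh} along an orbit gives
\begin{equation}\label{int}
\int_0^t\phi(X^sx)\,ds-c(\phi)\,t=u(X^tx)-u(x),
\end{equation}
and the right side is bounded for $t\in\R$, as $M$ is compact. In particular $c(\phi)$ is determined by $\phi$. If $\phi$ takes the constant value $a$ on the orbit of $x$, the left side is $(a-c(\phi))t$, so $a=c(\phi)$. Thus:

\begin{lemma}\label{orbit}
If $X$ is cohomology free and a function $\phi$ is constant on some orbit, then its value there is $c(\phi)$.
\end{lemma}

\begin{proof}[Proof of proposition \ref{zeros}]
The set $Z=\phi^{-1}(0)$ contains an orbit, so $c(\phi)=0$ by lemma \ref{orbit}, and $\Li_Xu=\phi$ for some $u$. Then $u$ is constant on each orbit in $Z$, and the lemma, now applied to $u$, gives $u=c(u)$ on all of $Z$. At a point where $u$ attains its maximum or its minimum we have $\phi=du(X)=0$, so such a point lies in $Z$. Hence $\max u=c(u)=\min u$. So $u$ is constant and $\phi=\Li_Xu\equiv0$.
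\end{proof}

\section{Proof of theorem \ref{teo}}

Put $b=\beta_1$. We assume $b\geq1$, since otherwise there is nothing to prove.

\subsection*{The map}
Take loops $\sigma_1,\dots,\sigma_b$ giving a basis of $H_1(M,\Z)$ modulo torsion. By de~Rham's theorem \cite{w}, every homomorphism $H_1(M,\Z)\to\R$ is given by the periods of a closed $1$-form. So there are closed $1$-forms $\omega_1,\dots,\omega_b$ with $\int_{\sigma_i}\omega_j=\delta_{ij}$, and all their periods are integers. Solve $\Li_Xu_j=\omega_j(X)-\alpha_j$ with $\alpha_j\in\R$. The closed form $\theta_j=\omega_j-du_j$ has the same periods as $\omega_j$, and $\theta_j(X)=\alpha_j$. Fix $x_0\in M$ and define $p:M\to\T^b$ by
$$
p(x)=\Bigl(\int_{x_0}^x\theta_1,\dots,\int_{x_0}^x\theta_b\Bigr)\bmod\Z^b .
$$
Then $p(x_0)=0$ and $dp=(\theta_1,\dots,\theta_b)$. Hence $p_*X=\alpha=(\alpha_1,\dots,\alpha_b)$, that is,
\begin{equation}\label{semi}
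p(X^tx)=p(x)+t\alpha .
\end{equation}

\subsection*{The map is a fibration}
Let $\theta=\sum a_j\theta_j$ with $(a_1,\dots,a_b)\in\R^b\setminus\{0\}$. This form is not identically zero, because $\int_{\sigma_j}\theta=a_j$. Its zero set is invariant, because differentiating \eqref{semi} in $x$ gives $(X^t)^*\theta=\theta$. By proposition \ref{zeros}, applied to $\phi=|\theta|^2$ for any Riemannian metric, $\theta$ has no zeros.

So $\theta_1,\dots,\theta_b$ are linearly independent at every point, which means that $p$ is a submersion. Its image is open and compact, so $p$ is onto. By Ehresmann's theorem \cite{e}, a proper surjective submersion is a locally trivial fibration.

\subsection*{The vector is diophantine}
First, $n\cdot\alpha\neq0$ for $n\in\Z^b\setminus\{0\}$. Otherwise $\sin(2\pi n\cdot p)$ would be constant on every orbit by \eqref{semi}, hence constant on $M$ by lemma \ref{orbit}, and this is false because $p$ is onto.

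Suppose now that $\alpha$ is not diophantine. For each integer $k\geq1$ the definition fails with $C=2^{-k}$ and $\gamma=k$. So there is $n_k\in\Z^b\setminus\{0\}$ such that $\lambda_k=n_k\cdot\alpha$ satisfies
$$
0<|\lambda_k|<2^{-k}|n_k|^{-k}.
$$
The function
$$
\psi(y)=\sum_{k\geq1}2\pi k\lambda_k\sin(2\pi n_k\cdot y)
$$
is smooth on $\T^b$, since for $k\geq r$ the partial derivatives of order $r$ of its $k$-th term are bounded by $(2\pi)^{r+1}k2^{-k}$. Let $\phi=\psi\circ p$. As $p(X^sx_0)=s\alpha$, integrating term by term we get
$$
F(t):=\int_0^t\phi(X^sx_0)\,ds=\sum_{k\geq1}k\bigl(1-\cos 2\pi\lambda_kt\bigr).
$$
By \eqref{int}, the function $F(t)-c(\phi)t$ is bounded on $\R$. Hence so is its even part, which is $F$. But all the terms of the last series are nonnegative, so $F\bigl(1/(2\lambda_k)\bigr)\geq2k$ for every $k$. This contradiction proves theorem \ref{teo}.\qed

\begin{proof}[Proof of corollary \ref{coro}]
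Since $p$ is a submersion, $b\leq\dim M$. If equality holds, $p$ is a covering map. It sends the loops $\sigma_j$ to generators of $\pi_1(\T^b)=\Z^b$, so it has one sheet and is a diffeomorphism.
\end{proof}

\section{Final remarks and open questions}

Two facts that are steps of the proof in \cite{rh} were not needed above: minimality, and the passage of the cohomology free property to factors. Both follow quickly from proposition \ref{zeros}, again without invariant measures.

\begin{cor}
Let $X$ be cohomology free. Then its flow is minimal. Moreover, if $q:M\to N$ is a fibration and $q_*X=Y$, then $Y$ is cohomology free.
\end{cor}

\begin{proof}
Every closed subset of $M$ is the zero set of a smooth function (Whitney). So by proposition \ref{zeros} the only nonempty closed invariant set is $M$.

The second part is in the spirit of the Gottschalk--Hedlund theorem. Given $\psi:N\to\R$, solve $\Li_Xu=\psi\circ q-c$, and let $v(y)$ be the maximum of $u$ on $q^{-1}(y)$. By local triviality, $v$ is continuous. The map $X^t$ sends fibers onto fibers, and by \eqref{int} the function $u\circ X^t-u$ is constant on each fiber. So the nonempty closed set $\{u=v\circ q\}$ is invariant, and therefore equals $M$. Since $q$ has smooth local sections, $v$ is smooth, and $\Li_Yv=\psi-c$.
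\end{proof}

Minimality survives under a weaker hypothesis. Assume only that for each smooth $\phi$ the identity \eqref{int} holds with some constant $c(\phi)$ and some \emph{continuous} $u$. Take $\phi$ vanishing exactly on the closure $Z$ of an orbit. Then $c(\phi)=0$, and $u$ is constant on that orbit, hence on $Z$. Differentiating \eqref{int} at $t=0$ shows that the extrema of $u$ lie in $Z$. So $u$ is constant, $\phi\equiv0$ and $Z=M$.

Under this hypothesis the numbers $\alpha_j=c(\omega_j(X))$ are still defined. However, the functions $u_j$ are only known to be continuous, so our construction no longer gives a smooth function $\psi\circ p$. We do not know the answer to the following.

\begin{question}
If every smooth function is cohomologous to a constant through a continuous transfer function, must $\alpha$ be diophantine?
\end{question}

\end{document}
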